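\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\boldsymbol{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Stationary Fluctuations of the Boundary-Driven Zero-Range Process for Arbitrary Jump Rates and Critical Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

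\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric zero-range process on $\{1,\ldots,N-1\}$ with reservoirs of strength $N^{-\theta}$, started from its steady state. Gon\c{c}alves, Neumann and Ricciuti obtained an Ornstein-Uhlenbeck limit for its density fluctuations when the jump rate is bounded and the steady state is subcritical. We remove every assumption on the jump rate and treat all positive reservoir parameters for which a steady state exists. The Ornstein-Uhlenbeck limit holds for every $\theta\in\R$, unless the system is in equilibrium at the critical fugacity with infinite variance, in which case the field is not tight. For condensing rates driven by one critical reservoir, we also determine the fluctuations in the boundary layer next to that reservoir. For $g(k)=1+b/k$ with $1<b<3$, their limit is Gaussian if $1-1/b<\theta<1$ and is a non-Gaussian diffusion if $\theta\le 1-1/b$.
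\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conservative particle system placed between two different reservoirs settles into a \textit{non-equilibrium steady state (NESS)} which carries a current. Once the density profile of this state is known, one asks how the density fluctuates around it. For symmetric exclusion with reservoirs of strength $N^{-\theta}$, the answer is an Ornstein-Uhlenbeck process whose boundary conditions depend on $\theta$; see for instance \cite{fgn19}.

In the \textit{zero-range process}, a site holding $k$ particles sends one of them to a neighbour at rate $g(k)$. Its NESS is a product measure with an affine fugacity profile, and it exists as long as the partition function is finite along this profile \cite{lms05}. Gon\c{c}alves, Neumann and Ricciuti \cite{gnr26} proved that the stationary fluctuations converge to an Ornstein-Uhlenbeck process with Dirichlet, Robin or Neumann boundary conditions. They assume that $0<\inf_{k\ge1}g(k)\le\sup_kg(k)<\infty$ and that the partition function diverges at its radius of convergence $\varphi^*$. Their proof also uses that the limiting profile stays below $\varphi^*$. They leave the relaxation of the boundedness assumption as an open problem.

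In this article we find the exact range of validity of their theorem. In Theorem~\ref{thm:main} the rate $g$ is only assumed to be positive. It may grow, decay or oscillate arbitrarily, and $g(\eta(x))$ need not have a second moment. The profile may reach $\varphi^*$, and then the diffusion coefficient may vanish at the boundary. The Ornstein-Uhlenbeck limit holds in all cases but one, and we show that it fails in that case. For subcritical profiles we obtain convergence in the optimal range of Sobolev spaces.

When the rate is condensing \cite{eva00} and one reservoir is critical, large clusters form near that reservoir. They are not seen by the field on the scale $N$. Theorem~\ref{thm:layer} gives the limit of the field in this boundary layer and exhibits a second critical value of $\theta$. For $g(k)=1+b/k$ with $1<b<3$, it is $\theta_c=1-1/b$. Above $\theta_c$ the layer has width $N^\theta$ and is Gaussian. At and below $\theta_c$ it has width $N^{1-1/b}$, relaxes in time $N^{1+1/b}$, and is described by a diffusion with a tempered stable invariant law.

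On the torus, equilibrium fluctuations are classical \cite{br84,kl99}. Gaussian fluctuations for a constant-rate zero-range process on a half-line with diverging density were obtained in \cite{hjv17}. The relation between the length and time scales of our non-Gaussian layer is the one predicted in \cite{cpj24}, by a scaling argument, for a ring at the critical density.

\vspace{1em}
\textbf{Structure of the Proof.} We write the generator in terms of the operators which add one particle. Time integrals of functions in divergence form are then controlled by a one-dimensional flow. This is a form of the Kipnis-Varadhan inequality \cite{kv86}, which we derive from forward and backward martingales as in \cite{lz88}. The density is itself a divergence, namely that of a Stein kernel \cite{ste86}, and an explicit flow then gives the Boltzmann-Gibbs principle. No spectral gap or equivalence of ensembles is needed. For polynomial observables, a different argument without a spectral gap was given in \cite{gjs17}.

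In the non-Gaussian layer the drift cannot be linearised, and we prove convergence of resolvents instead, following the scheme of \cite{ks03,ar10}. The scheme requires that weakly differentiable functions be limits of cylinder functions; the analogous property for the Wasserstein diffusion is a hypothesis in \cite{ar10}. We prove it in our setting by conditioning on the masses of randomly shifted blocks. The estimate on one block uses that stable laws are generalised gamma convolutions \cite{bon92}, together with a version of Efron's monotonicity theorem \cite{efr65}.

\vspace{1em}
\textbf{Future Work.} We do not treat the correct rescaling in the exceptional equilibrium case. Nor do we treat the boundary layer for $b=3$, or for $\theta=1$ when a supercritical reservoir makes the profile touch $\varphi^*$.

\vspace{1em}
\textbf{Outline.} Section~\ref{sec:framework} contains the definitions and the results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:layer} in Section~\ref{sec:layer}. Appendix~\ref{sec:app} contains the uniqueness results which identify the limits.

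\section{Framework and Results}\label{sec:framework}

\subsection{The Model}

Let $I_N:=\{1,\ldots,N-1\}$ and $\Omega_N:=\mathbb N^{I_N}$. Write $e_x$ for the configuration with a single particle at $x\in I_N$, and set $e_0=e_N=0$. A \textit{jump rate} is any function $g:\mathbb N\to[0,\infty)$ with $g(0)=0$ and $g(k)>0$ for $k\ge1$. Fix $\alpha,\beta,\lambda,\delta>0$ and $\theta\in\R$, and let
\begin{align*}
\mathcal Lf(\eta):={}&\sum_{x,y\in I_N,\,|x-y|=1}g(\eta(x))[f(\eta-e_x+e_y)-f(\eta)]\\
&+N^{-\theta}\big\{\alpha[f(\eta+e_1)-f(\eta)]+\lambda g(\eta(1))[f(\eta-e_1)-f(\eta)]\big\}\\
&+N^{-\theta}\big\{\beta[f(\eta+e_{N-1})-f(\eta)]+\delta g(\eta(N-1))[f(\eta-e_{N-1})-f(\eta)]\big\}.
\end{align*}
Particles enter at a constant rate, so the chain visits finitely many states in finite time and does not explode.

\subsection{The Invariant Measure}

Let $Z(\varphi):=\sum_k\varphi^k/g(k)!$, where $g(k)!:=g(1)\cdots g(k)$, and let $\varphi^*$ be its radius of convergence. If $Z(\varphi)<\infty$, set $\nu_\varphi(k):=\varphi^k/(Z(\varphi)g(k)!)$ and let $R(\varphi)$ be the mean of $\nu_\varphi$. Let $(\varphi_x)_{x\in I_N}$ be the affine profile whose slope $j_N:=\varphi_{x+1}-\varphi_x$ satisfies
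\begin{equation}\label{eq:slope}
j_N=\frac{\lambda\varphi_1-\alpha}{N^\theta}=\frac{\beta-\delta\varphi_{N-1}}{N^\theta}=\frac{\beta\lambda-\alpha\delta}{\lambda\delta(N-2)+(\lambda+\delta)N^\theta}.
\end{equation}
The weights $\prod_x\varphi_x^{\eta(x)}/g(\eta(x))!$ solve the stationarity equations \cite{lms05}. The chain is irreducible and non-explosive, so it has an invariant probability measure if and only if $Z(\varphi_x)<\infty$ for all $x$. We call the parameters \textit{admissible} if this holds for all large $N$. The NESS is then $\bar\nu_N:=\bigotimes_x\nu_x$ with $\nu_x:=\nu_{\varphi_x}$. We write $\rho_x$ and $\chi_x$ for the mean and variance of $\nu_x$.

The profile converges uniformly to a positive affine function $\bar\varphi\le\varphi^*$ on $[0,1]$. It is determined by $\bar\varphi(0)=\alpha/\lambda$ and $\bar\varphi(1)=\beta/\delta$ if $\theta<1$, by $\bar\varphi'=\lambda\bar\varphi(0)-\alpha=\beta-\delta\bar\varphi(1)$ if $\theta=1$, and by $\bar\varphi\equiv(\alpha+\beta)/(\lambda+\delta)$ if $\theta>1$. Either $\max\bar\varphi<\varphi^*$, which we call the \textit{subcritical} case, or $\bar\varphi=\varphi^*$ at exactly one endpoint, or $\bar\varphi\equiv\varphi^*$. In the last case $\varphi_x=\varphi^*$ for all $x$, because $\lambda\varphi_1+\delta\varphi_{N-1}=\alpha+\beta$ for every $N$.

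\begin{definition}
Admissible parameters are \textit{exceptional} if $\alpha/\lambda=\beta/\delta=\varphi^*$ and $\nu_{\varphi^*}$ has infinite second moment.
\end{definition}

Otherwise, for $u\in(0,1)$, let $\chi(u)$ be the variance of $\nu_{\bar\varphi(u)}$ and let $\dd:=\bar\varphi/\chi$. Both functions are smooth and positive on $(0,1)$, and $1/\dd=R'(\bar\varphi)$ wherever $\bar\varphi<\varphi^*$.

\subsection{The Space of Test Functions}

An endpoint of $[0,1]$ is \textit{regular} if $1/\dd$ is integrable near it, and \textit{singular} otherwise. Thus it is singular exactly when the limiting density $R(\bar\varphi)$ diverges there. Let $\mathcal T$ be the space of $H\in C^\infty([0,1])$ which are affine near both endpoints, vanish near a singular endpoint, and satisfy at a regular endpoint the corresponding condition among
\begin{equation}\label{eq:bc}
\begin{array}{lll}
H(0)=0,&H(1)=0&\text{if }\theta<1,\\
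H'(0)=\lambda H(0),&H'(1)=-\delta H(1)&\text{if }\theta=1,\\
H'(0)=0,&H'(1)=0&\text{if }\theta>1.
\end{array}
\end{equation}
The operator $\A H:=\dd H''$ maps $\mathcal T$ into $C_c^\infty(0,1)\subset\mathcal T$. The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:core}
The operator $(\A,\mathcal T)$ is non-positive and essentially self-adjoint in $\mathcal H:=L^2(du/\dd)$.
\end{lemma}

We write $P_t$ for the semigroup generated by its closure.

\subsection{Convergence of Stationary Fluctuations}

Given a length scale $\ell=\ell_N$ and an amplitude $A=A_N$, set $\Theta:=\ell A^2$. Let $\eta_t$ be the process with generator $\Theta\mathcal L$ started from $\bar\nu_N$, and let
\[
\Y^N_t(H):=\frac1A\sum_{x\in I_N}H\Big(\frac x\ell\Big)(\eta_t(x)-\rho_x).
\]
Fix $T>0$. We say that $\Y^N$ \textit{converges on} a space of test functions if, for any $H_1,\ldots,H_k$ in it, $(\Y^N(H_i))_{i\le k}$ converges in law in $D([0,T],\R^k)$. Let $\mathcal H^{-r}$ be the Sobolev space with squared norm $\sum_{k\ge0}(1+k)^{-2r}\Y(\phi_k)^2$, where $\phi_k(u):=\cos(k\pi u)$.

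\begin{theorem}\label{thm:main}
Let $g$ be any jump rate, let $\theta\in\R$, and let the parameters be admissible. Take $\ell=N$ and $A=\sqrt N$, so that $\Theta=N^2$.
\begin{enumerate}[i)]
\item If the parameters are not exceptional, $\Y^N$ converges on $C_c^\infty(0,1)$ to the centred Gaussian process with continuous paths and covariance
\begin{equation}\label{eq:cov}
\E[\Y_t(H)\Y_s(G)]=\int(P_{t-s}H)\,G\,\chi\,du,\qquad s\le t.
\end{equation}
For $H\in\mathcal T$, the process $\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(\A H)\,ds$ is a martingale with quadratic variation $t\mathcal B(H)$, where
\[
\mathcal B(H):=2\int\bar\varphi\,(H')^2du+\one_{\{\theta=1\}}\big\{(\alpha+\lambda\bar\varphi(0))H(0)^2+(\beta+\delta\bar\varphi(1))H(1)^2\big\}.
\]
\item In the subcritical case, the convergence holds in $D([0,T],\mathcal H^{-r})$ for every $r>1/2$.
\item If the parameters are exceptional, then for every non-zero continuous $H$ and all constants $a_N$, the sequence $N^{-1/2}\sum_xH(x/N)\eta_0(x)-a_N$ is not tight.
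\end{enumerate}
\end{theorem}

\begin{remark}
Items i) and ii) contain the main theorem of \cite{gnr26}. Indeed, $\dd$ is the coefficient $\Phi'(\bar\rho_\theta)$ of that paper, and $\mathcal H^{-1}$ embeds continuously in the dual of $C^\infty([0,1])$. By Lemma~\ref{lem:core}, the martingale property extends to all smooth $H$ satisfying \eqref{eq:bc}, and this characterises the limit obtained there. The range $r>1/2$ is optimal, since white noise does not belong to $\mathcal H^{-1/2}$.
\end{remark}

\subsection{The Boundary Layer at a Critical Reservoir}

Assume now that $\varphi^*$ and $Z(\varphi^*)$ are finite and that
\begin{equation}\label{eq:critical}
\nu_{\varphi^*}(k)\sim c_*k^{-1-a}\ \text{ with }0<a<2,\qquad \frac\alpha\lambda=\varphi^*>\frac\beta\delta .
\end{equation}
The tail condition holds for $g(k)=1+b/k$, $1<b<3$, with $a=b-1$. For $\theta\ge1$ the profile is subcritical, so let $\theta<1$. Set $\theta_c:=a/(1+a)$ and $\gamma:=1-\beta/(\delta\varphi^*)$. By \eqref{eq:slope}, uniformly in $x$,
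\begin{equation}\label{eq:gap}
1-\frac{\varphi_x}{\varphi^*}\sim\frac\gamma N\Big(x-1+\frac{N^\theta}\lambda\Big).
\end{equation}

For $\theta\le\theta_c$ the limit is defined as follows. Let $\mu$ be the law of the Poisson process $\Pi$ on $(0,\infty)^2$ with intensity $\pi_u(m)\,du\,dm$, where
\[
\pi_u(m):=c_*m^{-1-a}e^{-\kappa(u)m},\qquad\kappa(u):=\gamma\big(u+\lambda^{-1}\one_{\{\theta=\theta_c\}}\big).
\]
For bounded $H$ with bounded support, let $\Y(H)$ be the compensated sum of $mH(u)$ over the atoms $(u,m)$ of $\Pi$. Let $V$ be the Hilbert space of functions on $[0,\infty)$ with finite squared norm
\[
\mathcal Q(H):=\int_0^\infty(H')^2du+\lambda H(0)^2,
\]
subject to $H(0)=0$ if $\theta<\theta_c$. A \textit{cylinder function} has the form $F=f(\Y(H_1),\ldots,\Y(H_k))$. Here $f$ is bounded with bounded Lipschitz gradient, and $H_i\in C_c^\infty[0,\infty)$, with $H_i$ vanishing near $0$ if $\theta<\theta_c$. We set $DF:=\sum_i\partial_if\,H_i$ and
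\begin{equation}\label{eq:form}
\mathcal E(F):=\varphi^*E_\mu[\mathcal Q(DF)].
\end{equation}

\begin{theorem}\label{thm:layer}
Assume \eqref{eq:critical} and $\theta<1$.
\begin{enumerate}[i)]
\item Let $\theta>\theta_c$, $\ell=N^\theta$ and $A^2=N^{\theta+(1-\theta)(2-a)}$. Then $\Y^N$ converges on $C_c^\infty(0,\infty)$ to the centred Gaussian process with covariance \eqref{eq:cov} on $(0,\infty)$. Here
\[
\chi(u):=c_*\Gamma(2-a)\big(\gamma(u+1/\lambda)\big)^{a-2},
\]
and $P_t$ is generated by $(\varphi^*/\chi)\partial_u^2$ with the condition $H'(0)=\lambda H(0)$.
\item Let $\theta\le\theta_c$, $\ell=N^{a/(1+a)}$ and $A=N^{1/(1+a)}$. The form \eqref{eq:form} is closable in $L^2(\mu)$; let $\mathcal P_t$ be the semigroup of its closure. Then $\Y^N$ converges on $C_c^\infty(0,\infty)$ to the stationary Markov process with semigroup $\mathcal P_t$. This process has continuous paths, and its law at each time is the non-Gaussian law of $\Y$ under $\mu$.
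\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $E$ for expectation under $\bar\nu_N$ and $\E$ for expectation on path space. Constants in $\lesssim$ and $\asymp$ do not depend on $N$. We keep the notation $\ell,A,\Theta$, since the arguments are used again in Section~\ref{sec:layer}.

\subsection{Flows and a Maximal Inequality}

For $x\in I_N$ let
\[
D_xf(\eta):=f(\eta+e_x)-f(\eta),\qquad D_x^*v(\eta):=\frac{g(\eta(x))}{\varphi_x}v(\eta-e_x)-v(\eta),
\]
and set $D_0=D_N=0$. Since $\bar\nu_N(\eta+e_x)g(\eta(x)+1)=\varphi_x\bar\nu_N(\eta)$, we have $E[fD_x^*v]=E[vD_xf]$ for bounded $f$ and integrable $v$. Define
\[
\cc_0:=\frac{\alpha+\lambda\varphi_1}{N^\theta},\qquad\cc_x:=\varphi_x+\varphi_{x+1}\ \ (1\le x\le N-2),\qquad\cc_{N-1}:=\frac{\beta+\delta\varphi_{N-1}}{N^\theta}.
\]

\begin{lemma}\label{lem:flow}
If $J_0,\ldots,J_{N-1}\in L^2(\bar\nu_N)$ and $U:=\sum_{x\in I_N}D_x^*(J_x-J_{x-1})$, then
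\[
\E\Big[\sup_{t\le T}\Big(\int_0^tU(\eta_s)\,ds\Big)^2\Big]\lesssim\frac1\Theta\sum_{x=0}^{N-1}\frac{E[J_x^2]}{\cc_x}.
\]
\end{lemma}

\begin{proof}
Let $q$ be the rates of $\mathcal L$ and $q^*$ those of its time reversal. Each edge of the transition graph has the form $\{\xi+e_x,\xi+e_{x+1}\}$ for a unique $\xi$ and $0\le x\le N-1$. Along it, $\bar\nu_N(\eta)(q+q^*)(\eta,\eta')=\cc_x\bar\nu_N(\xi)$. Define an antisymmetric function on edges by $\omega(\xi+e_x,\xi+e_{x+1}):=J_x(\xi)/\cc_x$. For finitely supported $f$,
\[
E\Big[f(\eta)\sum_{\eta'}(q+q^*)(\eta,\eta')\,\omega(\eta,\eta')\Big]=\sum_{x=0}^{N-1}E[J_x(D_xf-D_{x+1}f)]=E[fU],
\]
so $U=\sum_{\eta'}(q+q^*)\omega$. Let $M_t$ be the compensated sum of $\omega(\eta_{s-},\eta_s)$ over the jumps up to time $t$. Let $M^*$ be the same martingale for the process reversed at time $T$. The sums over jumps cancel by antisymmetry, so outside the jump times
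\begin{equation}\label{eq:fb}
-\Theta\int_0^tU(\eta_s)\,ds=M_t+M^*_T-M^*_{T-t}.
\end{equation}
Both $M_T$ and $M_T^*$ have variance $\Theta T\sum_xE[J_x^2]/\cc_x$, and Doob's inequality concludes the proof.
\end{proof}

Let $\Delta$ be the generator of a rate-one symmetric walk on $I_N$, killed at rate $\lambda N^{-\theta}$ at $1$ and at rate $\delta N^{-\theta}$ at $N-1$. Given $F:\Omega_N\to\R$, set $u_x:=D_xF$ and
\begin{equation}\label{eq:J}
J_0:=\frac{\alpha u_1}{N^\theta},\qquad J_x:=\varphi_x(u_{x+1}-u_x)-j_Nu_x\ \ (1\le x\le N-2),\qquad J_{N-1}:=-\frac{\beta u_{N-1}}{N^\theta}.
\end{equation}
By \eqref{eq:slope}, $J_x-J_{x-1}=\varphi_x(\Delta u)_x$ for all $x\in I_N$, and
\begin{equation}\label{eq:gen}
\mathcal LF=\sum_{x\in I_N}D_x^*(J_x-J_{x-1}).
\end{equation}
Indeed, the terms containing $g$ give the jumps and removals, while the others add up to $J_0-J_{N-1}$, which gives the injections. Set
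\[
\mathcal E_N(F):=\frac\Theta2\sum_{x=0}^{N-1}\cc_xE[(D_{x+1}F-D_xF)^2].
\]
For bounded $F$ and $G$ we get
\begin{equation}\label{eq:bilinear}
-\Theta E[G\mathcal LF]=\Theta\sum_{x=0}^{N-1}E[J_x(D_{x+1}G-D_xG)],\qquad-\Theta E[F\mathcal LF]=\mathcal E_N(F).
\end{equation}

\begin{lemma}\label{lem:max}
For the flow \eqref{eq:J} we have $\Theta\sum_xE[J_x^2]/\cc_x\lesssim\mathcal E_N(F)$. Moreover,
\[
\E\Big[\sup_{t\le T}(F(\eta_t)-F(\eta_0))^2\Big]\lesssim\mathcal E_N(F).
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\max_xu_x^2\lesssim(N+N^\theta)\sum_x\cc_x(u_{x+1}-u_x)^2$. Since $|j_N|\lesssim(N+N^\theta)^{-1}$, the first bound follows. The Dynkin martingale of $F$ has variance $2T\mathcal E_N(F)$ at time $T$, and the drift is controlled by \eqref{eq:gen} and Lemma~\ref{lem:flow}.
\end{proof}

\subsection{Dynkin's Martingales}\label{sec:dynkin}

We correct each $H\in\mathcal T$ so that no boundary terms appear. Near $0$ write $H(u)=p+p'u$, and choose $p_N,p_N'$ such that
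\[
p_N'=\lambda\ell N^{-\theta}(p_N+p_N'/\ell).
\]
We do so with $p_N'=p'$ if $\theta\le1$, and with $p_N+p'_N/\ell=p$ if $\theta>1$. Then $(p_N,p_N')\to(p,p')$. Add to $H$ the difference of the two affine functions, multiplied by a fixed cutoff equal to one near $0$. Do the same at the right endpoint, and call the result $H^N$. The map $H\mapsto H^N$ is linear, $H^N\to H$ in $C^\infty$, and $H^N=H$ for $H\in C_c^\infty(0,1)$. By \eqref{eq:gen},
\begin{equation}\label{eq:drift}
\Theta\mathcal L\Y^N(H^N)=\frac A\ell\sum_xG_x\Big(\frac{g(\eta(x))}{\varphi_x}-1\Big),\qquad G_x:=\ell^2\varphi_x\,\Delta[H^N(\cdot/\ell)](x).
\end{equation}
The coefficients $G_x$ converge uniformly to $\bar\varphi H''$. They vanish outside $\Lambda:=\{x:x/\ell\in[u_0,u_1]\}$, for a fixed interval $[u_0,u_1]$ in the interior of the domain. By \eqref{eq:J}, their average $\bar G$ over $\Lambda$ satisfies $|\bar G|\lesssim\ell N^{-\theta}$. As $\bar G$ is also bounded,
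\begin{equation}\label{eq:Gbar}
\bar G^2N^\theta\lesssim\ell.
\end{equation}
Let $\M^N(H)$ be the Dynkin martingale of $\Y^N(H^N)$.

\begin{lemma}\label{lem:mart}
The martingales $\M^N(H)$, $H\in\mathcal T$, converge jointly to Brownian motions of variance $t\mathcal B(H)$, and they are asymptotically independent of $\eta_0$.
\end{lemma}

\begin{proof}
The jumps are $O(1/A)$. With $h_x:=H^N(x/\ell)$ and $g_x:=g(\eta_s(x))$, the predictable bracket is the time integral of
\[
\ell\sum_{x=1}^{N-2}(g_x+g_{x+1})(h_{x+1}-h_x)^2+\ell N^{-\theta}\big\{(\alpha+\lambda g_1)h_1^2+(\beta+\delta g_{N-1})h_{N-1}^2\big\}.
\]
We have $E[g_x]=\varphi_x$ and $E[g_x\one_{\{g_x>K\}}]=\varphi_x\nu_x\{k:g(k+1)>K\}$. Hence the $g_x$ are uniformly integrable at macroscopic distance from the endpoints. The sites within distance $\eps\ell$ of an endpoint contribute $O(\eps)$ to the first sum in $L^1$. By the weak law of large numbers, this sum converges in $L^1$ to $2\int\bar\varphi(H')^2$.

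Outside the Robin case the boundary term has vanishing expectation. In the Robin case $\ell=N^\theta$. Lemma~\ref{lem:flow} with the single non-zero entry $J_0=-\varphi_1$ bounds the mean square of $\int_0^t(g_1-\varphi_1)\,ds$ by a constant times $N^\theta/\Theta\to0$. The right endpoint is treated in the same way.

Thus the bracket converges in probability to $t\mathcal B(H)$, and mixed brackets converge by polarisation. Martingales with uniformly vanishing jumps and such brackets converge to Brownian motion \cite[Section~VIII.3]{js03}. The same argument applies after conditioning on events determined by $\eta_0$ whose probabilities are bounded below, which gives the independence.
\end{proof}

\subsection{The Boltzmann-Gibbs Principle}

\begin{lemma}\label{lem:stein}
For $x\in\Lambda$, let $\tau_x$ be a function of $\eta(x)$ with mean one and variance at most $\mathsf s\le\ell$. Suppose that $E[(D_x^*\tau_x)^2]\lesssim\ell/A^2$. Then
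\[
\E\Big[\sup_{t\le T}\Big(\int_0^t\frac A\ell\sum_{x\in\Lambda}G_x\Big\{\frac{g(\eta_s(x))}{\varphi_x}-1-D_x^*\tau_x(\eta_s)\Big\}ds\Big)^2\Big]\lesssim\frac{\mathsf s}\ell.
\]
\end{lemma}

\begin{proof}
Let $w_x:=\tau_x-1$. Set $v_x:=0$ outside $\Lambda$ and
\[
v_x:=-G_xw_x-\frac{\tau_x}{|\Lambda|}\sum_{y\in\Lambda\setminus\{x\}}(G_x-G_y)w_y,\qquad x\in\Lambda.
\]
The quadratic terms cancel in $\sum_xv_x$ by antisymmetry, which leaves $\sum_xv_x=-\bar G\sum_xw_x$. Take $J_x:=-\sum_{y>x}v_y$, so that $v_x=J_x-J_{x-1}$. Then $J_x$ vanishes to the right of $\Lambda$, and $E[J_0^2]\lesssim\bar G^2\ell\mathsf s$. Each $J_x$ is a linear form in the independent centred variables $w_y$ with bounded coefficients, plus an off-diagonal quadratic form with coefficients $O(1/\ell)$. Hence $E[J_x^2]\lesssim\ell\mathsf s+\mathsf s^2\lesssim\ell\mathsf s$, and by \eqref{eq:Gbar},
\[
\frac{A^2}{\ell^2}\cdot\frac1\Theta\sum_x\frac{E[J_x^2]}{\cc_x}\lesssim\frac{\ell^2\mathsf s+N^\theta\bar G^2\ell\mathsf s}{\ell^3}\lesssim\frac{\mathsf s}\ell.
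\]
On the other hand, $D_x^*1=g(\eta(x))/\varphi_x-1$, so
\[
\sum_xD_x^*v_x=\sum_xG_x\Big\{\frac{g(\eta(x))}{\varphi_x}-1-D_x^*\tau_x\Big\}-\frac1{|\Lambda|}\sum_{x\ne y}(G_x-G_y)(D_x^*\tau_x)\,w_y.
\]
Since $D_x^*\tau_x$ is a centred function of $\eta(x)$, the last term has second moment $\lesssim\mathsf s\ell/A^2$. After multiplication by $A^2/\ell^2$ this is again $\mathsf s/\ell$. Apply Lemma~\ref{lem:flow} to the left-hand side, and the Cauchy-Schwarz inequality and stationarity to the last term.
\end{proof}

\begin{theorem}[Boltzmann-Gibbs Principle]\label{thm:bg}
For every $H\in\mathcal T$,
\[
\lim_{N\to\infty}\E\Big[\sup_{t\le T}\Big(\int_0^t\big\{\Theta\mathcal L\Y_s^N(H^N)-\Y^N_s(\A H)\big\}ds\Big)^2\Big]=0.
\]
\end{theorem}

\begin{proof}
For $x\in\Lambda$, the fugacity $\varphi_x$ stays in a set $\mathcal K$ which is either a compact subset of $(0,\varphi^*)$ or $\{\varphi^*\}$. In both cases $\eta^2$ is uniformly integrable under $\nu_\varphi$, $\varphi\in\mathcal K$. Fix $K\ge1$ and let
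\[
\xi_x(k):=\big(k-E[\eta(x)\mid\eta(x)\le K]\big)\one_{\{k\le K\}},\qquad\tau_x(k):=\frac1{E[\xi_x^2]\,\nu_x(k)}\sum_{i>k}\xi_x(i)\nu_x(i).
\]
Since $g(k)/\varphi_x=\nu_x(k-1)/\nu_x(k)$ for $k\ge1$ and $\xi_x$ is centred, we have $D_x^*\tau_x=\xi_x/E[\xi_x^2]$. Moreover $E[\tau_x]=E[\eta(x)D_x^*\tau_x]=1$. The function $\tau_x$ vanishes for $k\ge K$ and depends continuously on $\varphi_x$. So Lemma~\ref{lem:stein} applies with $\mathsf s$ depending only on $K$.

As $N\to\infty$ we may therefore replace \eqref{eq:drift} by $N^{-1/2}\sum_xG_x\xi_x/E[\xi_x^2]$. As $K\to\infty$, the variable $\xi_x/E[\xi_x^2]$ converges to $(\eta(x)-\rho_x)/\chi_x$ in $L^2$, uniformly over $\mathcal K$. Finally, $G_x/\chi_x$ converges uniformly to $\A H$. The errors in the last two replacements are sums of independent centred variables, and are controlled by the Cauchy-Schwarz inequality and stationarity.
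\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:static}
For $H\in\mathcal T$, the variable $\Y_0^N(H^N)$ converges in law, and in variance, to a centred Gaussian variable of variance $\int H^2\chi\,du$.
\end{lemma}

\begin{proof}
Lindeberg's theorem applies to the sites at distance at least $\eps N$ from the endpoints. It remains to show that the variance of the other terms vanishes as $N\to\infty$ and then $\eps\to0$. This is clear near an endpoint where $\chi_x$ is bounded, and near a singular endpoint, where $H^N=0$.

So let the left endpoint be regular, with $\bar\varphi(0)=\varphi^*>\bar\varphi(1)$. Then $\theta\le1$ and $-j_N\asymp1/N$. The second moment $m_2(\varphi)=\varphi R'(\varphi)+R(\varphi)^2$ of $\nu_\varphi$ is increasing, and it is integrable up to $\varphi^*$ because $R$ is bounded. Hence
\[
\frac1N\sum_{2\le x\le\eps N}\chi_x\lesssim\int_{\varphi_{\lfloor\eps N\rfloor}}^{\varphi^*}m_2\,d\varphi,\qquad(\varphi^*-\varphi_1)\chi_1\le\int_{\varphi_1}^{\varphi^*}m_2\,d\varphi.
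\]
It suffices to check that $N^{-1}H^N(1/N)^2\lesssim\varphi^*-\varphi_1$. If $\theta<1$, then $\varphi^*-\varphi_1\asymp N^{\theta-1}$ and $|H^N(1/N)|\lesssim N^{\theta-1}$. If $\theta=1$, then \eqref{eq:slope} gives $\varphi^*-\varphi_1=(\bar\varphi'-Nj_N)/\lambda\asymp1/N$.
\end{proof}

By Theorem~\ref{thm:bg}, up to an error which vanishes uniformly on $[0,T]$ in $L^2$,
\begin{equation}\label{eq:closed}
\Y_t^N(H^N)=\Y_0^N(H^N)+\int_0^t\Y_s^N(\A H)\,ds+\M_t^N(H).
\end{equation}
The integrand is bounded in $L^2$. With Lemmas~\ref{lem:mart} and \ref{lem:static}, this shows that $\Y^N(H^N)$ is tight and that its limit points are continuous.

\subsection{Characterisation of the Limit Point}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item i)]
Fix $H\in\mathcal T$, $t\le T$ and $\eps>0$. The path $s\mapsto P_{t-s}H$ is $C^1$ in $\mathcal H$ and continuous in the graph norm of $\A$. Interpolate it linearly on a fine grid and, by Lemma~\ref{lem:core}, replace the nodes by nearby elements of $\mathcal T$. This gives a piecewise linear path $H_s$ in $\mathcal T$ with
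\[
H_t=H,\qquad\|H_0-P_tH\|_{\mathcal H}\le\eps,\qquad\|\partial_sH_s+\A H_s\|_{\mathcal H}\le\eps.
\]
Given a limit point, pass to a further subsequence along which the processes associated with these finitely many nodes, and with their images under $\A$, also converge. The limit satisfies \eqref{eq:closed} exactly, and integration by parts gives
\[
\Y_t(H)=\Y_0(H_0)+\int_0^td\M_s(H_s)+\int_0^t\Y_s(\partial_sH_s+\A H_s)\,ds.
\]
The last term is $O(\eps)$ in $L^2$, because $\chi\lesssim1/\dd$. The fields $\Y_0$ and $\M$ are independent centred Gaussian families. Applying this to finitely many pairs $(t,H)$ and letting $\eps\to0$, we see that every limit point is centred Gaussian and satisfies \eqref{eq:cov} for $s=0$. Stationarity gives \eqref{eq:cov} in general, so the limit point is unique. The same formula shows that $\Y_t$ is measurable with respect to $\Y_0$ and $(\M_s)_{s\le t}$, which gives the martingale property.
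\end{proof}

\begin{proof}[Proof of item ii)]
In the subcritical case all moments of $\eta(x)$ are uniformly bounded. Let $\|H\|_N^2:=N^{-1}\sum_xH(x/N)^2$ and fix an integer $p>2+|\theta|$. The Marcinkiewicz-Zygmund inequality gives $E[\Y^N(H)^{2p}]\lesssim\|H\|_N^{2p}$, and a single particle changes $\Y^N(H)$ by at most $\|H\|_N$. Lemma~\ref{lem:max} with $F=\Y^N(H)^p$ therefore yields, uniformly in $H$,
\begin{equation}\label{eq:Lp}
\E\Big[\sup_{t\le T}\Y_t^N(H)^{2p}\Big]\lesssim\|H\|_N^{2p-2}\big(\|H\|_N^2+\mathcal E_N(\Y^N(H))\big).
\end{equation}
For dyadic $\eps\le1/4$, let $\psi_\eps$ be a smooth cutoff which vanishes within distance $\eps$ of the endpoints, equals one beyond distance $2\eps$, and has derivative $O(1/\eps)$. Split $\phi_k$ into $\psi_{1/4}\phi_k$, the pieces $(\psi_\eps-\psi_{2\eps})\phi_k$ with $\eps\ge1/N$, and a remainder supported on a bounded number of sites.

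For the piece of scale $\eps$, the right-hand side of \eqref{eq:Lp} is $\lesssim\eps^{p-2}(1+k)^2$. For the remainder it is $\lesssim N^{2+|\theta|-p}$. Summing the $L^{2p}$ norms gives $\E[\sup_t\Y_t^N(\phi_k)^2]\lesssim(1+k)^{2/p}$. The same sum shows that $\sup_t|\Y_t^N((1-\psi_\eps)\phi_k)|$ vanishes in $L^2$ as $N\to\infty$ and then $\eps\to0$. By item i), any finite set of Fourier modes converges jointly. Choosing $p$ with $2r-2/p>1$ makes the remaining modes uniformly small in $\mathcal H^{-r}$.
\end{proof}

\begin{proof}[Proof of item iii)]
Let $\hat\nu$ be the characteristic function of $\nu_{\varphi^*}$. Fatou's lemma, applied to the difference of two independent copies, gives $(1-|\hat\nu(z)|^2)/z^2\to\infty$ as $z\to0$. Hence $\prod_x|\hat\nu(zH(x/N)/\sqrt N)|\to0$ for every $z\ne0$. This excludes tightness for any centring.
\end{proof}

\section{Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

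Under \eqref{eq:critical} the rate $g(k)$ tends to $\varphi^*$, so it is bounded. In both regimes $\ell=o(N)$. Uniformly in $k$ and in $x\lesssim\ell$,
\begin{equation}\label{eq:tilt}
\nu_x(k)=(1+o(1))\,\nu_{\varphi^*}(k)\,(\varphi_x/\varphi^*)^k.
\end{equation}

\subsection{The Gaussian Layer}

Let $\theta>\theta_c$ and $K:=N^{1-\theta}$. Then $A^2=\ell K^{2-a}$, and the condition $\theta>\theta_c$ says exactly that $K^a=o(\ell)$. We repeat the proof of Theorem~\ref{thm:main}, item i), on $[0,\infty)$, with $\bar\varphi\equiv\varphi^*$ and $\dd:=\varphi^*/\chi$. The space $\mathcal T$ now consists of the $H\in C_c^\infty[0,\infty)$ which are affine near $0$ and satisfy $H'(0)=\lambda H(0)$. Lemma~\ref{lem:core} holds in this setting; see Appendix~\ref{sec:app}.

Since $\ell=N^\theta$, Section~\ref{sec:dynkin} applies as in the Robin case, with $\mathcal B(H)=2\varphi^*\mathcal Q(H)$. Lemma~\ref{lem:stein} and Section~\ref{sec:char} are unchanged. It remains to prove Lemma~\ref{lem:static} and Theorem~\ref{thm:bg}.

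By \eqref{eq:gap}, $\varphi_x/\varphi^*=e^{-1/K_x}$, where $K/K_x\to\gamma(u+1/\lambda)$ locally uniformly as $x/\ell\to u$. By \eqref{eq:tilt},
\[
K^{a-2}\chi_x\to\chi(u),\qquad E[\eta(x)^3]\lesssim K^{3-a}.
\]
The Lyapunov ratio is $\lesssim\ell K^{3-a}/A^3=(K^a/\ell)^{1/2}\to0$, which proves Lemma~\ref{lem:static}.

For the Boltzmann-Gibbs principle, take
\[
\tau_x(k):=\frac1{\chi_x\nu_x(k)}\sum_{i>k}(i-\rho_x)\nu_x(i)\ge0.
\]
It has mean one, and $D_x^*\tau_x=(\eta(x)-\rho_x)/\chi_x$ has variance $1/\chi_x\asymp\ell/A^2$. Moreover,
\[
\chi_x\tau_x(k)\lesssim(k+1)^{1+a}\sum_{i>k}i^{-a}e^{-(i-k)/K_x}\lesssim(k+1)K.
\]
Thus $E[\tau_x^2]\lesssim K^{4-a}/\chi_x^2\lesssim K^a=o(\ell)$. Lemma~\ref{lem:stein} replaces \eqref{eq:drift} by $A^{-1}\sum_xG_xK^{2-a}\chi_x^{-1}(\eta(x)-\rho_x)$, and the coefficients converge uniformly to $\A H$. This proves Theorem~\ref{thm:bg}, and hence item i) of Theorem~\ref{thm:layer}. \qed

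\subsection{The Non-Gaussian Layer}

Let $\theta\le\theta_c$, so that $\ell=A^a$ and $\ell A=N$. We use the Mecke formula \cite[Theorem~4.1]{lp17}: for a Poisson process $\Pi$ of intensity $\pi$, the expectation of $\sum_{z\in\Pi}f(z,\Pi)$ equals $\int E[f(z,\Pi+\delta_z)]\,\pi(dz)$.

Let $\mathcal W$ be the set of $F\in L^2(\mu)$ for which there is $\Xi\in L^2(\mu;V)$ such that, for almost every $(\Pi,u,m)$,
\begin{equation}\label{eq:W}
F(\Pi+\delta_{(u,m)})=F(\Pi)+\int_0^m\Xi(\Pi+\delta_{(u,m')};u)\,dm'.
\end{equation}
By the Mecke formula, both sides depend continuously on $(F,\Xi)$ as locally integrable functions. If $F=0$, then $\Xi$ vanishes at the positions of all atoms. These are dense, so $\Xi=0$. We may thus write $\Xi=DF$, and $\mathcal W$ is a Hilbert space with squared norm $E_\mu[F^2+\mathcal Q(DF)]$. It contains the cylinder functions, with the gradient defined above, so \eqref{eq:form} is closable. The key fact is proved in Appendix~\ref{sec:app}.

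\begin{proposition}\label{prop:density}
Every bounded $F\in\mathcal W$ is a limit in $\mathcal W$ of cylinder functions.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:layer}, item ii)]
By \eqref{eq:gap} and \eqref{eq:tilt}, $\ell A\nu_x(k)\to\pi_u(m)$ locally uniformly as $(x/\ell,k/A)\to(u,m)$. Also $\nu_x(k)\asymp(k+1)^{-1-a}$ for $x\lesssim\ell$ and $k\lesssim A$. Hence the points $(x/\ell,\eta(x)/A)$ converge in law to $\Pi$ on $[0,\infty)\times(0,\infty]$. We realise all configurations $\eta^N\sim\bar\nu_N$ on one probability space, so that this convergence is almost sure.

Let $H$ be a test function of a cylinder function. The centred contribution to $\Y^N(H)$ of the occupation numbers below $\eps A$ has variance $O(\eps^{2-a})$. The expectation of the other terms converges, because $\kappa$ is bounded below on the support of $H$. So $\Y^N(H)\to\Y(H)$ in probability. For a cylinder function $\Psi$, we write $\Psi_N$ for the same function of $\Y^N$.

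\vspace{.6em}
\textbf{Weak Limits of the Resolvent.} Fix a cylinder function $\Psi$ and let $F_N:=(1-\Theta\mathcal L)^{-1}\Psi_N$. Then $\|F_N\|_\infty\le\|\Psi\|_\infty$, and by \eqref{eq:bilinear},
\begin{equation}\label{eq:energy}
E[F_N^2]+\mathcal E_N(F_N)=E[\Psi_NF_N].
\end{equation}
Let $\Xi_N$ be the linear interpolation of $x/\ell\mapsto AD_xF_N$, $x\in I_N$, extended by constants. By \eqref{eq:energy},
\[
E\Big[\int(\Xi_N')^2du+\ell N^{-\theta}\Xi_N(0)^2\Big]\lesssim1.
\]
Along a subsequence $(F_N,\Xi_N)$ converges weakly. Let $(F,\Xi)$ be the conditional expectation of the limit given $\Pi$. Then $F$ is bounded, and $\Xi\in L^2(\mu;V)$, since $\ell N^{-\theta}\to\infty$ when $\theta<\theta_c$. By lower semicontinuity,
\begin{equation}\label{eq:lsc}
\liminf E[F_N^2]\ge E_\mu[F^2],\qquad\liminf\mathcal E_N(F_N)\ge\varphi^*E_\mu[\mathcal Q(\Xi)].
\end{equation}

\textbf{The Limit Belongs to $\mathcal W$.} Take $\psi\in C_c((0,\infty)^2)$ and a cylinder function $G$. Let $G_N^x$ be $G_N$ evaluated after emptying site $x$, and set
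\[
\psi_x(k):=\psi\Big(\frac x\ell,\frac kA\Big),\qquad b_x(k):=\frac1{A\nu_x(k)}\sum_{i>k}\psi_x(i)\nu_x(i),\qquad v_x:=b_x(\eta(x))G_N^x.
\]
Summation by parts gives $E[F_Nd_N]=E[\sum_xv_x\Xi_N(x/\ell)]$, where
\[
d_N:=A\sum_xD_x^*v_x=\sum_x\psi_x(\eta(x))G_N^x-G_N\sum_x\frac{\one_{\{\eta(x)=0\}}}{\nu_x(0)}E[\psi_x(\eta(x))].
\]
By the convergence of the point processes and the law of large numbers, $d_N$ converges to
\[
d:=\sum_{(u,m)\in\Pi}\psi(u,m)G(\Pi-\delta_{(u,m)})-G(\Pi)\iint\psi\,\pi_u\,du\,dm.
\]
Next, $|b_x(k)|\lesssim(\ell A\nu_x(k))^{-1}$, and $b_x(k)$ vanishes unless $x\lesssim\ell$ and $k\lesssim A$. So $b_x$ is uniformly bounded, and the sites with $\eta(x)\le\eps A$ contribute $O(\eps+1/A)$ to $E[\sum_x|v_x|]$. It follows that $\sum_xv_x\delta_{x/\ell}$ converges, in the norm dual to $\mathcal Q$, to
\[
v:=\sum_{(u,m)\in\Pi}\frac{G(\Pi-\delta_{(u,m)})}{\pi_u(m)}\Big(\int_m^\infty\psi(u,m')\pi_u(m')\,dm'\Big)\delta_u.
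\]
Both convergences hold in probability. They also hold in $L^2$, since the terms are dominated by sums of bounded independent non-negative variables with bounded total mean. Thus $E_\mu[Fd]=E_\mu[\langle\Xi,v\rangle]$. By the Mecke formula, this is \eqref{eq:W} tested against $G(\Pi)\psi(u,m)\pi_u(m)$. Hence $F\in\mathcal W$ and $DF=\Xi$.

\vspace{.6em}
\textbf{Identification.} For a cylinder function $G$, the interpolation of $AD_xG_N$ converges boundedly in probability to $DG$, together with its derivative. Test the equation for $F_N$ against $G_N$ and use \eqref{eq:J} and \eqref{eq:bilinear}. The term containing $j_N$ is $O(\ell|j_N|)$, which vanishes. The left boundary term is zero for large $N$ if $\theta<\theta_c$, and converges to $\alpha E_\mu[\Xi(0)DG(0)]$ if $\theta=\theta_c$. Since $\alpha=\lambda\varphi^*$, we obtain
\[
E_\mu[FG]+\varphi^*E_\mu[\mathcal Q(DF,DG)]=E_\mu[\Psi G].
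\]
By Proposition~\ref{prop:density}, $F$ lies in the domain of the closure of \eqref{eq:form}. So $F$ is the resolvent of this closure applied to $\Psi$, and we may take $G=F$. Comparing with \eqref{eq:energy} and \eqref{eq:lsc} gives $E[F_N^2]\to E_\mu[F^2]$. Therefore $F_N\to F$ in $L^2$ along the whole sequence.

The functions $F$ obtained in this way form a core for the generator of $\mathcal P_t$, and both $F_N$ and $\Theta\mathcal LF_N=F_N-\Psi_N$ converge in $L^2$. By the Trotter-Kurtz theorem \cite[Theorem~1.6.5]{ek86}, $e^{t\Theta\mathcal L}f_N\to\mathcal P_tf$ in $L^2$ whenever functions $f_N$ of $\eta^N$ converge in $L^2$ to $f\in L^2(\mu)$. The Markov property and induction give convergence of the finite-dimensional distributions.

\vspace{.6em}
\textbf{Tightness.} For $H\in C_c^\infty(0,\infty)$ and $F=\Y^N(H)$, the flow \eqref{eq:J} is deterministic and $\mathcal E_N(F)\lesssim1$. Dynkin's formula and \eqref{eq:fb} write $\Y_t^N(H)-\Y_0^N(H)$ as a sum of forward and time-reversed martingales with jumps $O(1/A)$. As $g$ is bounded, edges of type $x$ are crossed at rate $\lesssim\Theta\cc_x$, for both $q$ and $q^*$. By Lemma~\ref{lem:max}, the predictable brackets are then uniformly Lipschitz in time. Such martingales are tight and have continuous limit points \cite[Section~VI.4]{js03}. This completes the proof.
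\end{proof}

\begin{remark}
If $\mathcal E(F)=0$, then by \eqref{eq:W} adding an atom does not change $F$. So $F$ is constant, by the Poincar\'e inequality for Poisson processes \cite[Theorem~18.7]{lp17}. Hence $\mathcal P_tf\to E_\mu[f]$ as $t\to\infty$, and $\Theta=N^{(2+a)/(1+a)}$ is the time scale on which the layer relaxes.
\end{remark}

\appendix
\section{Uniqueness of the Limiting Dynamics}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:core}}

Integration by parts shows that $\A$ is symmetric and non-positive. It remains to show that any $f\in\mathcal H$ orthogonal to $(1-\A)\mathcal T$ vanishes. In the interior, such an $f$ is smooth and solves $f''=f/\dd$. In particular $f^2$ is convex.

If $0$ is regular, $f''$ is integrable near $0$ by the Cauchy-Schwarz inequality, so $f$ is $C^1$ up to $0$. Testing against $\mathcal T$ shows that $f$ satisfies the boundary condition, and thus $(f^2)'(0)\ge0$. If $0$ is singular, $f^2$ has a limit in $[0,\infty]$ at $0$, and this limit is zero because $f\in\mathcal H$. In both cases $f^2$ is non-decreasing.

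On $[0,1]$, the same argument at the right endpoint shows that $f^2$ is non-increasing. So $f$ is constant and $f=\dd f''=0$. On the half-line, a non-zero $f$ would grow at least linearly in modulus. This contradicts $f\in\mathcal H$, since $1/\dd\asymp u^{a-2}$ at infinity. \qed

\subsection{Conditioning on the Total Mass}

In this subsection $\Pi$ is a Poisson process on $[0,1]\times(0,\infty)$ with intensity $c_*m^{-1-a}\,du\,dm$. Let $S$ be the compensated sum of its masses. This is a stable variable, whose density we denote by $p$.

\begin{lemma}\label{lem:transport}
There is a constant $C$ with the following property. Let $F$ be bounded and satisfy \eqref{eq:W}, with $\Xi$ a square integrable random element of $H^1(0,1)$. Then $\bar f(s):=E[F\mid S=s]$ is locally absolutely continuous on $\{p>0\}$, and for every $u\in[0,1]$,
\[
\big|\bar f'(S)-E[\Xi(u)\mid S]\big|^2\le C\,E\Big[\int_0^1(\Xi')^2\,\Big|\,S\Big].
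\]
\end{lemma}

\begin{proof}
On an extended probability space, we construct a random signed measure $v$ on $[0,1]$ of total mass one such that
\begin{equation}\label{eq:goal}
\bar f'(S)=E[\langle\Xi,v\rangle\mid S],\qquad E[|v|^2\mid S]\le C,
\end{equation}
where $|v|$ is the total variation. Since $|\langle\Xi,v\rangle-\Xi(u)|\le|v|\,\|\Xi'\|_{L^2}$, the lemma then follows from the Cauchy-Schwarz inequality.

\vspace{.6em}
\textbf{Decomposition.} We have $c_*m^{-a}=\int_0^\infty e^{-ym}\,\mathsf U(dy)$ with $\mathsf U(dy):=c_*y^{a-1}dy/\Gamma(a)$. Cut $(0,\infty)$ into consecutive intervals $B_j$ of $\mathsf U$-measure one, with barycentres $y_j$. Then $y_j\asymp j^{1/a}$ and $|B_j|\asymp j^{1/a-1}$. For $y\in B_j$ let
\[
W(y):=\int_{B_j}(y-y')_+\,\mathsf U(dy')-(y-y_j)_+\ge0.
\]
Two integrations by parts on each $B_j$ give
\[
\pi_0(m):=c_*m^{-1-a}-\sum_{j\ge1}m^{-1}e^{-y_jm}=m\int_0^\infty e^{-ym}W(y)\,dy.
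\]
We have $\int_{B_j}W\asymp|B_j|^2$, and $W(y)\asymp y^{1+a}$ near zero. So $\int_0^yW\asymp\min(y^{2+a},y^{2-a})$, and therefore
\begin{equation}\label{eq:pi0}
\pi_0(m)\asymp\min(m^{a-1},m^{-1-a}),\qquad|m\pi_0'(m)|\lesssim\pi_0(m).
\end{equation}
In particular, $\pi_0$ has finite mass $|\pi_0|$ and $\int_0^1dm/\pi_0<\infty$.

Write $\Pi=\Pi_0+\sum_{j\ge1}\Pi_j$ as a sum of independent Poisson processes, with mass intensities $\pi_0(m)$ and $m^{-1}e^{-y_jm}$. For $j\ge1$, the measure $\sum_{\Pi_j}m\delta_u$ is a gamma random measure. It equals $x_j\mathsf p_j$, where $x_j$ is exponential of rate $y_j$ and $\mathsf p_j$ is an independent random probability measure. Let $X$ be the total mass of $\Pi_0$ and let $\Sigma_k:=\sum_{j\ge k}(x_j-1/y_j)$, which converges since $a<2$. After a constant shift, $S=\Sigma_1+X$. We study
\[
f(z,t):=E[F\mid\Sigma_1=z,\ X=t].
\]

\textbf{The Derivative in $z$.} Fix $j\ge1$ and the processes $\Pi_i$, $i\ne j$. Let $G:=F\,B(\mathsf p_j)\,\zeta(x_j)/x_j$, where $\zeta\in C_c^1(0,\infty)$ and $B$ is a smooth function of finitely many integrals against $\mathsf p_j$. The Mecke formula, \eqref{eq:W} and integration by parts in $m$ give
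\[
E[\langle DG,x_j\mathsf p_j\rangle]=E\int_0^1\!\!\int_0^\infty e^{-y_jm}\,\partial_mG(\Pi_j+\delta_{(u,m)})\,dm\,du=E[(y_jx_j-1)G].
\]
The factor $B$ is invariant under scaling of the masses. So this reads
\[
E[B\zeta(x_j)\langle\Xi,\mathsf p_j\rangle]=E[FB\,(y_j\zeta-\zeta')(x_j)].
\]
That is, $F$ has weak derivative $\langle\Xi,\mathsf p_j\rangle$ in $x_j$.

Each $\Sigma_k$ has a log-concave density $r_k$, which is smooth because its Fourier transform decays faster than any power. The function $\Lambda_k(z):=\int_{-\infty}^ze^{y_kz'}r_{k+1}(z')\,dz'$ is also log-concave. Given $\Sigma_1,\ldots,\Sigma_k$, the variable $\Sigma_{k+1}$ has density proportional to $\Lambda_k'$, restricted to values below $\Sigma_k+1/y_k$. Hence the variables
\[
U_k:=\Lambda_k(\Sigma_{k+1})/\Lambda_k(\Sigma_k+1/y_k)
\]
are independent, uniform, and independent of $\Sigma_1$. In the coordinates $(\Sigma_1,U_1,U_2,\ldots)$,
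\[
\frac{\partial\Sigma_{k+1}}{\partial\Sigma_k}=\frac{(\log\Lambda_k)'(\Sigma_k+1/y_k)}{(\log\Lambda_k)'(\Sigma_{k+1})}\in(0,1].
\]
Thus the numbers $w_j:=\partial x_j/\partial\Sigma_1$ are non-negative, with sum at most one. If $h(x_1,\ldots,x_k)$ and its weak gradient are integrable, the chain rule gives
\[
\partial_zE[h\mid\Sigma_1=z]=E\Big[\sum_{j\le k}w_j\partial_jh\,\Big|\,\Sigma_1=z\Big].
\]
Taking $h=\Sigma_1-\Sigma_{k+1}$ and $k\to\infty$ shows that $\sum_jw_j=1$. Now take $h=E[F\mid x_1,\ldots,x_k,\Pi_0]$ with $\Pi_0$ fixed. Its derivatives converge as $k\to\infty$, and they are dominated by the martingale maximal function of $\|\Xi\|_\infty$. In the limit,
\begin{equation}\label{eq:dz}
\partial_zf=E[\langle\Xi,v^1\rangle\mid z,t],\qquad v^1:=\sum_jw_j\mathsf p_j,
\end{equation}
and $v^1$ is a probability measure. This also holds on the event $X=0$.

\vspace{.6em}
\textbf{The Derivative in $t$.} Fix $z$. Let $f_n$ be the conditional expectation of $F$ given $\Sigma_1=z$ and the masses of $\Pi_0$, when there are $n$ of them. By \eqref{eq:W} and $\int_0^1dm/\pi_0<\infty$, the symmetric function $f_n$ belongs to $W^{1,1}_{\rm loc}([0,\infty)^n)$ and has trace $f_{n-1}$ on each face. Its derivative $\partial_if_n$ is the conditional expectation of $\Xi(u_i)$, where $u_i$ is the position of the $i$-th atom.

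The law of $X$ is $\varrho(dt)=e^{-|\pi_0|}\delta_0+q(t)\,dt$ for some density $q$. Given $X=t>0$, call the largest mass $m_0$, and list the others in random order as $m_1,\ldots,m_k$. On the set where $0<m_i<m_0=t-\sum_{i=1}^km_i$, their density is
\[
\omega_k=\frac{e^{-|\pi_0|}\pi_0(m_0)}{q(t)\,k!}\prod_{i=1}^k\pi_0(m_i).
\]
Since $t/(k+1)\le m_0\le t$, \eqref{eq:pi0} gives $(k+1)^{-3}\lesssim\pi_0(m_0)/\pi_0(t)\lesssim(k+1)^3$. Summing over $k$ shows that $q\asymp\pi_0$ and that $E[k\mid t]\lesssim1$.

Write the masses as $t$ times a point of the unit simplex and differentiate in $t$. This gives
\begin{equation}\label{eq:scale}
\partial_tf=E\Big[\sum_{i=0}^k\frac{m_i}t\,\partial_if_{k+1}\,\Big|\,t\Big]+\frac1tE\big[\varsigma\,(f_{k+1}-f_1(t))\mid t\big].
\end{equation}
Here $\varsigma$ is $\sum_i(1+m_i\pi_0'(m_i)/\pi_0(m_i))$ minus its conditional mean, so $|\varsigma|\lesssim k+1$.

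To treat the last term, transfer the masses $m_k,m_{k-1},\ldots,m_1$ continuously to $m_0$, one after the other. The mass $m_0$ remains the largest, and the path ends with a single atom of mass $t$. By the trace property and Fubini's theorem,
\[
E\big[\varsigma\,(f_{k+1}-f_1(t))\mid t\big]=\sum_{k\ge1}\int\mathcal J_k\,(\partial_k-\partial_0)f_{k+1}\,dm_1\cdots dm_k,
\]
where $\mathcal J_k$ is the integral of $\varsigma$ over the configurations whose path passes through $(m_1,\ldots,m_k)$. It satisfies
\[
|\mathcal J_k|\lesssim\prod_{i=1}^{k-1}\pi_0(m_i)\int_{m_k}^t\pi_0\,\sum_{l\ge k}\frac{(l+1)^4|\pi_0|^{l-k}}{l!}\lesssim\frac{(k+1)^4}{k!}\prod_{i=1}^{k-1}\pi_0(m_i)\int_{m_k}^t\pi_0.
\]
Consequently,
\[
\sum_{k\ge1}\int\frac{\mathcal J_k^2}{\omega_k}\lesssim\int_0^t\frac{(\int_m^t\pi_0)^2}{\pi_0(m)}\,dm\lesssim t^2.
\]
Indeed, by \eqref{eq:pi0} the last integral is $O(t^{2+a})$ for $t\le1$ and $O(t^{2-a})$ for $t\ge1$. Set
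\[
v^2:=\sum_{i=0}^k\frac{m_i}t\,\delta_{u_i}+\one_{\{k\ge1\}}\frac{\mathcal J_k}{t\,\omega_k}(\delta_{u_k}-\delta_{u_0}).
\]
This measure has total mass one, and \eqref{eq:scale} becomes
\begin{equation}\label{eq:dt}
\partial_tf=E[\langle\Xi,v^2\rangle\mid z,t],\qquad E[|v^2|^2\mid z,t]\lesssim1.
\end{equation}

The same computation with $\varsigma=1$ gives $|f(z,t)-f_1(t)|\lesssim t\,E[\|\Xi\|_\infty^2\mid z,t]^{1/2}$. Since $\int_0^1dt/q<\infty$, the last square root is integrable in $t$ near zero. So $f$ is in $W^{1,1}_{\rm loc}$ up to $t=0$, and its trace there is $f_1(0)=f_0=f(z,0)$.

\vspace{.6em}
\textbf{The Derivative in $s$.} Write $r:=r_1$, $\phi:=r'/r$ and $\bar\phi:=p'/p$. Given $S=s$, the variable $X$ has law $\varrho_s(dt)=r(s-t)\varrho(dt)/p(s)$. Differentiating $\bar f(s)=\int f(s-t,t)\,\varrho_s(dt)$ in the weak sense and integrating by parts in $t$, we get
\[
\bar f'(s)=\int\partial_zf\,d\varrho_s+\int_0^\infty(\partial_t-\partial_z)f(s-t,t)\,\mathsf j(t)\,dt,\qquad\mathsf j(t):=\int_{(t,\infty)}\big(\phi(s-t')-\bar\phi(s)\big)\varrho_s(dt').
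\]
The integrand defining $\mathsf j$ is non-decreasing in $t'$ and has mean zero, so $\mathsf j\ge0$. Let $e:=p(s)\mathsf j(t)/(r(s-t)q(t))$ for $t>0$, and $e:=0$ for $t=0$. By \eqref{eq:dz} and \eqref{eq:dt}, the measure $v:=(1-e)v^1+ev^2$ satisfies \eqref{eq:goal}, provided that $E[e^2\mid S]$ is bounded. We now check this.

The function $e^{y_1z}r(z)$ is a multiple of $\Lambda_1(z+1/y_1)$, so it is non-decreasing. Hence $\phi\ge-y_1$ and $\bar\phi\ge-y_1$. Stable densities are unimodal \cite{yam78}, so we can fix $z_0$ with $\phi(z_0)<0$ and $\bar\phi\le0$ on $[z_0,\infty)$. Let $\bar q(t):=\sup_{t'\ge t}q(t')$ and $z:=s-t$.

If $z\le z_0$, then
\[
p(s)\mathsf j(t)\le\bar q(t)\int_{-\infty}^z(r'+y_1r)\lesssim\bar q(t)r(z),
\]
because $\int_{-\infty}^zr/r(z)$ is non-decreasing by log-concavity. If $z>z_0$, then $\bar\phi(s)\le0$, and
\begin{align*}
p(s)\mathsf j(t)&=\int_{[0,t]}\big(\bar\phi(s)-\phi(s-t')\big)r(s-t')\,\varrho(dt')\le y_1r(z)\int_{[0,t]}e^{\phi(z_0)(t-t')}\varrho(dt')\\
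&\lesssim r(z)(1+t)^{-1-a}\lesssim r(z)\bar q(t).
\end{align*}
In both cases $e\lesssim\bar q(t)/q(t)\lesssim1+\one_{\{t\le1\}}/q(t)$, uniformly in $s$. For $t\le1$ we also have $r(s-t)\le e^{y_1}r(s)\lesssim p(s)$. Therefore $E[e^2\mid S=s]\lesssim1+\int_0^1dt/q\lesssim1$, which completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:density}}

Let $V_L$ be the space of restrictions of elements of $V$ to $[0,L]$, with the integral in $\mathcal Q$ restricted to $[0,L]$. Define $\mathcal W_L$ as $\mathcal W$, using $V_L$ and the atoms with $u\le L$. Cylinder functions on $[0,L]$ may have any test functions in $V_L$. With $h(u):=\Y(\one_{[u,L]})$, we have $\Y(H)=H(0)h(0)+\int_0^LH'h$. So $\Y$ is a random element of the dual $V_L'$, on which it acts as $h\in L^2(0,L)$, together with $h(0)$ if $\theta=\theta_c$. We use two simple facts.

\begin{enumerate}[(a)]
\item Let $G$ be a bounded function on $V_L'$ with bounded Lipschitz gradient taking values in a closed subspace $V^0\subset V_L$. Then $G(\Y)$ is a limit in $\mathcal W_L$ of cylinder functions whose test functions lie in any given dense subspace of $V^0$. To see this, compose $G$ with finite-rank orthogonal projections and use dominated convergence.
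\item If $F_n$ lies in the closure of the cylinder functions, is bounded in norm, and converges to $F$ in $L^2$, then $F$ lies in that closure. This holds because closed subspaces are weakly closed.
\end{enumerate}

\textbf{The Stable Law on an Interval.} We first prove the proposition in $\mathcal W_L$, with $\mu$ replaced by the law $\mu^0$ corresponding to $\kappa=0$. The centring of $\Y$ is irrelevant here, and we take $L=1$ to simplify notation.

For $0<s<1/n$, cut $[0,1]$ at the points $u_j:=s+(j-1)/n$, $1\le j\le n$, into intervals $I_0,\ldots,I_n$. Let $S_j:=\Y(\one_{I_j})$. Let $\mathcal G_s$ be generated by $S_0,\ldots,S_n$ if $\theta=\theta_c$, and by $S_1,\ldots,S_n$ if $\theta<\theta_c$. Given a bounded $F$ with gradient $\Xi$, write $E[F\mid\mathcal G_s]=f_s(S_0,\ldots,S_n)$.

Rescale an interval $I_j$ to unit length and its masses by $|I_j|^{-1/a}$. Apply Lemma~\ref{lem:transport} with the other atoms fixed, and then average over them. For each $S_j$ in $\mathcal G_s$ and each $u$ in the closure of $I_j$, we obtain
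\begin{equation}\label{eq:block}
\big|\partial_jf_s-E[\Xi(u)\mid\mathcal G_s]\big|^2\le\frac Cn\,E\Big[\int_{I_j}(\Xi')^2\,\Big|\,\mathcal G_s\Big].
\end{equation}
If $\theta<\theta_c$, this also holds for $j=0$, because then $\partial_0f_s=0$ and $\Xi(0)=0$. Define
\[
F_n:=n\int_0^{1/n}f_s\,ds,\qquad\Xi_n:=n\int_0^{1/n}\sum_{j=0}^n\partial_jf_s\,\one_{I_j}\,ds.
\]
The average over $s$ makes $\Xi_n$ absolutely continuous, with $\Xi_n'(u_j)=n(\partial_jf_s-\partial_{j-1}f_s)$ and $\Xi_n(0)=n\int_0^{1/n}\partial_0f_s\,ds$. Using \eqref{eq:block} at $u_j$ for the two adjacent intervals gives
\[
E\int_0^1(\Xi_n')^2\lesssim n\int_0^{1/n}\sum_{j=1}^nE\int_{I_{j-1}\cup I_j}(\Xi')^2\,ds\lesssim E\int_0^1(\Xi')^2.
\]
Using it at $u=0$ bounds $E[\Xi_n(0)^2]$. So $E[\mathcal Q(\Xi_n)]\lesssim E[\mathcal Q(\Xi)]$, uniformly in $n$.

If $(s,y)\mapsto f_s(y)$ is smooth and compactly supported, then $F_n$ is a function of the kind described in (a), with gradient $\Xi_n$. In general, $f$ is a limit of such functions for the squared norm $\int E[f_s^2+|\nabla f_s|^2]\,ds$. Indeed, the density of the block masses is continuous in $(s,y)$, so we can cut off and then mollify on the open set where it is positive. The cutoff has vanishing cost because $f$ is bounded and because, for $a<1$, the stable density vanishes faster than any power at the edge of its support. Thus $F_n$ lies in the closure of the cylinder functions, and $DF_n=\Xi_n$.

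Finally, $E[F\mid\mathcal G_s]\to F$ in $L^2$ uniformly in $s$. This is true for cylinder functions, by approximating their test functions with step functions, and cylinder functions are dense in $L^2$. So $F_n\to F$ in $L^2$, and (b) applies.

\vspace{.6em}
\textbf{The Exponential Tilt.} On $[0,L]$, the density $d\mu/d\mu^0$ is a constant multiple of $e^{-\Y(\kappa)}$. Moreover $\kappa\in V_L$, since $\kappa(0)=0$ when $\theta<\theta_c$. A bounded $F\in\mathcal W_L(\mu)$ is the limit of $\zeta(\Y(\kappa)/k)F$ as $k\to\infty$, where $\zeta\in C_c^\infty(\R)$ equals one near zero. So we may assume that $F$ and $DF$ vanish unless $|\Y(\kappa)|\le k$. Then $F\in\mathcal W_L(\mu^0)$, and $F$ is a limit there of cylinder functions $G_i$. Choose $\tilde\zeta\in C_c^\infty(\R)$ equal to one on $[-k-1,k+1]$. The density is bounded on the support of $\tilde\zeta(\Y(\kappa))$, so the cylinder functions $\tilde\zeta(\Y(\kappa))G_i$ converge to $F$ in $\mathcal W_L(\mu)$.

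\vspace{.6em}
\textbf{The Half-Line.} Let $\mathcal F_s$ be generated by the atoms with $u\le s$. For $L\ge1$ set
\[
\mathcal A_LF:=\frac1L\int_L^{2L}E_\mu[F\mid\mathcal F_s]\,ds.
\]
By \eqref{eq:W} and Fubini's theorem, the gradient of $\mathcal A_LF$ is $L^{-1}\int_{L\vee u}^{2L}E_\mu[DF(u)\mid\mathcal F_s]\,ds$ for $u\le2L$, and zero beyond. Its derivative in $u$ consists of an average of conditional expectations of $(DF)'(u)$ and the term
\[
-L^{-1}\one_{(L,2L)}(u)\,E_\mu[DF(u)\mid\mathcal F_u].
\]
Since $H(u)^2\lesssim(1+u)\mathcal Q(H)$, the map $\mathcal A_L:\mathcal W_{2L}\to\mathcal W$ is bounded uniformly in $L$.

Let $G$ be a cylinder function on $[0,2L]$ with test functions $H_i$. Then $E_\mu[G\mid\mathcal F_s]$ is a bounded function, with bounded Lipschitz gradient, of the variables
\[
\Y(H_i\one_{[0,s]})=H_i(0)h(0)+\int_0^sH_i'h-H_i(s)h(s).
\]
So $\mathcal A_LG$ satisfies (a) with $V^0=\{H\in V_{2L}:H(2L)=0\}$. It is therefore a limit in $\mathcal W$ of cylinder functions on the half-line.

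Now let $F\in\mathcal W$ be bounded. Then $E_\mu[F\mid\mathcal F_{2L}]$ is a bounded element of $\mathcal W_{2L}$, whose norm is at most that of $F$. By the previous step and the continuity of $\mathcal A_L$, the function $\mathcal A_LF$ lies in the closure of the cylinder functions. These functions are bounded in $\mathcal W$, and they converge to $F$ in $L^2(\mu)$ as $L\to\infty$ by martingale convergence. Fact (b) completes the proof. \qed

\end{document}
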